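\documentclass[11pt, reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}
\calclayout

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\Pert}{\mathscr{P}}
\newcommand{\bpi}{\boldsymbol{\pi}}
\newcommand{\brho}{\boldsymbol{\rho}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\End}{End}
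\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sf}{Sf}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\orb}{orb}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\Ima}{Im}

\begin{document}

\title[Counting Flat Connections via the Radial Gauge]{Counting Flat Connections over $G_2$-Orbifolds via the Radial Gauge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ma's theorem that, for a generic small holonomy perturbation, the moduli space of $G_2$-instantons on a bundle with vanishing discriminant over a $G_2$-orbifold is compact and has regular irreducible locus. Compactness follows from a quadratic inequality for the curvature in radial gauge, without Uhlenbeck's gauge fixing or compactness theorems. We also recover Ma's deformation invariant, and show that it can be defined over $\Z$ for arbitrary singularities and rank.
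\end{abstract}

\maketitle

\section{\large \bf Introduction}

\subsection{\em Background} \hfill

\vspace{3mm}

Donaldson--Thomas \cite{DT98} and Donaldson--Segal \cite{DS11} proposed to study $G_2$-manifolds by counting instantons. The main obstacle is non-compactness. Ma \cite{M23} carried out the count over $G_2$-orbifolds for bundles whose topology forces every instanton to be projectively flat. Even here compactness needs an argument: the equation must be perturbed to make it transverse, and the perturbed solutions are not flat.

Ma's argument, which he credits to Donaldson (see \cite{D22}, and also \cite{N88}), is built on Uhlenbeck's Coulomb gauge on balls \cite{U82b}. That gauge exists only where the curvature is small in $L^{7/2}$. The argument therefore passes from the curvature to the connection and back, selects the balls on which this is allowed, and then alternates local estimates of higher derivatives with gauge patching, since the perturbation is non-local.

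We estimate the curvature directly. The Bianchi identity and the instanton equation form an elliptic system for $F_A$, in which the connection form appears undifferentiated. So an $L^p$ bound on the connection form is enough, and the radial gauge gives one by an explicit formula, with no smallness assumption.

\subsection{\em Main Results} \hfill

\vspace{3mm}

Throughout, $X$ is a compact connected effective $7$-orbifold with a torsion-free $G_2$-structure $\phi$. Thus $\phi$ and $\psi:=\star_\phi\phi$ are closed. Let $P^\dagger$ be a principal $U(r)$-orbibundle, $E$ the associated Hermitian bundle, and $\g_P=\mathfrak{su}(E)$. We consider unitary connections $A$ on $E$ with a fixed smooth determinant, modulo the group $\G$ of gauge transformations of determinant one. The trace-free part of the curvature is denoted by $F_A$. We call $A$ irreducible if its stabilizer is the center of $SU(r)$. Each element $\bpi$ of the Banach space $\Pert$ of holonomy perturbations (Definition \ref{d:P}) assigns to $A$ a $\g_P$-valued $6$-form $\sigma_{\bpi}(A)$.

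\begin{dfn}
A $\bpi$-instanton is a solution of
\begin{equation}\label{e:inst}
F_A\wedge\psi+\sigma_{\bpi}(A)=0.
\end{equation}
The space of their gauge classes is $\M_{\phi,\bpi}(X,P^\dagger)$, and $\M^*_{\phi,\bpi}(X,P^\dagger)$ is its irreducible part.
\end{dfn}

Our purpose is to prove the following theorem of Ma.

\begin{thm}[{\cite[Theorem 1.2]{M23}}]\label{t:main}
Suppose that
\begin{equation}\label{e:chern}
(r-1)c_1^2(P^\dagger)-2rc_2(P^\dagger)=0\in H^4_{\orb}(X;\Z).
\end{equation}
\begin{enumerate}
\item There is $\epsilon_0>0$ such that $\M_{\phi,\bpi}(X,P^\dagger)$ is compact whenever $\|\bpi\|<\epsilon_0$.
\item For $\bpi$ in a residual subset of $\Pert$, the equation \eqref{e:inst} cuts out $\M^*_{\phi,\bpi}(X,P^\dagger)$ transversely, as a smooth manifold of dimension zero.
\end{enumerate}
\end{thm}

Here is the idea for (1). Let $N(s)$ be the largest scale-invariant $L^{16}$-norm of $F_A$ on a ball of radius $s$. The radial gauge and the monotonicity formula give
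\[
N(s)\leq C\big(N(s)^2+\|\bpi\|\big).
\]
Since $N(s)\to0$ as $s\to0$, continuity in $s$ yields $\|F_A\|_{L^{16}}\leq C\|\bpi\|$. We then average the local radial gauges into a global gauge and bootstrap once, on all of $X$. The only analysis quoted for (1) is Sobolev theory, linear elliptic theory and the implicit function theorem. Part (2) reduces to the fact that derivations of a matrix algebra are inner.

Following \cite{M23}, we call $P^\dagger$ admissible if \eqref{e:chern} holds and $\langle c_1(P^\dagger),\lambda\rangle$ is coprime to $r$ for some $\lambda\in H_2^{\orb}(X;\Z)$.

\begin{thm}\label{t:inv}
Let $P^\dagger$ be admissible, and orient the determinant line of the deformation operator. Then the signed count
\[
n_\phi(X,P^\dagger):=\#\M^*_{\phi,\bpi}(X,P^\dagger)\in\Z
\]
is the same for all generic small $\bpi$. It is constant along $C^0$-continuous paths of torsion-free $G_2$-structures, the orientation being carried along the path.
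\end{thm}

In \cite[Theorem 1.3]{M23} the count is defined modulo $2$ in general. It is lifted to $\Z$, by the orbifold index theorem, when the singularities are `simple' and either $r=2$ or $c_1$ is even. We replace that computation by a symmetry of the spectral flow, which needs neither restriction. Over manifolds, orientability is due to Walpuski \cite{W13} for $SU(r)$; see \cite{JTU20, JU23} for $U(r)$.

Several ingredients are borrowed, although we prove them here. The perturbations come from \cite{D87, F88}, in the form used in \cite{KM11, M23}. Lemma \ref{l:mono} is the monotonicity formula of \cite[Lemma 5.4]{M23}, extended to curved metrics; it descends from \cite{P83, T00}, and \cite{OW21} has a parabolic version. Radial gauges, continuity arguments and patching all appear in Uhlenbeck's work \cite{U82a, U82b}. Bootstrapping in a global relative Coulomb gauge follows \cite{DK90, W04}. That traces of holonomies detect tangent vectors is familiar in dimension three (see \cite{BH98}), and our argument for it is the first-order case of Carayol's theorem that traces determine a deformation of an irreducible representation \cite{C94}. The simplification lies mainly in Proposition \ref{p:curv} and Lemmas \ref{l:avg} and \ref{l:or}.

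\subsection{\em Outline} \hfill

\vspace{3mm}

Section \ref{s2} fixes notation and recalls the two gauges we use. Section \ref{s3} constructs the perturbations and proves part (2) of Theorem \ref{t:main}. Section \ref{s4} proves part (1). Section \ref{s5} deduces Theorem \ref{t:inv}.

\section{\large \bf Preliminaries}\label{s2}

Sections over $X$ are equivariant sections in orbifold charts, and paths are understood to come with local lifts. The Sobolev, Rellich and elliptic estimates hold on $X$, as one sees by applying them in finitely many charts. We write $L^p_j$ for the Sobolev space with $j$ derivatives in $L^p$, and $C$ for constants independent of the connection. The exponent $16$ is chosen so that half of it exceeds $\dim X$.

\subsection{\em $G_2$-Instantons} \hfill

\vspace{3mm}

Every $2$-form $\alpha$ satisfies the algebraic identity (see \cite{SW17})
\begin{equation}\label{e:star}
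\star\alpha+\phi\wedge\alpha=\psi\wedge\star(\alpha\wedge\psi).
\end{equation}
For $\g_P$-valued $\alpha$, wedging with $\alpha$ and using an invariant inner product gives
\begin{equation}\label{e:quad}
\langle\alpha\wedge\alpha\rangle\wedge\phi=\big(|\alpha\wedge\psi|^2-|\alpha|^2\big)\vol.
\end{equation}
By Chern--Weil theory, the closed form $\langle F_A\wedge F_A\rangle$ represents a multiple of the class in \eqref{e:chern}, so it is exact. As $d\phi=0$, every smooth connection satisfies
\begin{equation}\label{e:energy}
\|F_A\|_{L^2}=\|F_A\wedge\psi\|_{L^2}.
\end{equation}

Fix $k\geq4$, so that $L^2_k\subset C^0$, and a smooth connection $A_0$. Moduli spaces are formed from the $L^2_k$ connections $\A_k$ and the $L^2_{k+1}$ gauge transformations $\G_{k+1}$. If $u\cdot(B+a)=B+b$, then
\begin{equation}\label{e:gauge}
d_Bu=ua-bu.
\end{equation}
The deformation operator on $(\Lambda^0\oplus\Lambda^1)\otimes\g_P$ is
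\[
L_A(\xi,a):=\big(d_A^*a,\ d_A\xi+\star(d_Aa\wedge\psi)\big).
\]
It is elliptic, its symbol being multiplication by an imaginary octonion, and it is symmetric because $d\psi=0$.

\subsection{\em Two Gauges} \hfill

\vspace{3mm}

Let $B_s\subset\R^7$ be the ball of radius $s$ about the origin, and $R=\sum y_m\partial_m$. Given a smooth connection over $B_1$, take a unitary frame that is parallel along rays, and let $a$ be the trace-free part of the connection form. Then $\iota_Ra=0$, so $\mathcal{L}_Ra=\iota_RF_A$ and
\[
a(y)=\int_0^1 t\,F_A(ty)(y,\cdot)\,dt.
\]
Minkowski's inequality gives the radial gauge estimate
\begin{equation}\label{e:radial}
\|a\|_{L^{16}(B_1)}\leq\int_0^1t^{1-7/16}\,dt\cdot\|F_A\|_{L^{16}(B_1)}\leq\|F_A\|_{L^{16}(B_1)}.
\end{equation}

The second gauge is the usual local slice, which concerns connections already known to be close.

\begin{lem}\label{l:slice}
Let $B\in\A_k$. For each $A$ sufficiently close to $B$ in $L^{16}$, there is a gauge transformation $u\in L^{16}_1$ such that $b=u\cdot A-B$ satisfies $d_B^*b=0$ and $\|b\|_{L^{16}}\leq1$.
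\end{lem}

\begin{proof}
The operator $d_B^*d_B:L^{16}_1\to L^{16}_{-1}$ is a compact perturbation of the isomorphism $d_{A_0}^*d_{A_0}+1$. Its kernel is the space $V$ of parallel sections of $\g_P$, and the image of $d_B^*$ is orthogonal to $V$. So it is an isomorphism between the subspaces orthogonal to $V$. Since $L^{16}_1\subset C^0$ is an algebra, the map $(\xi,A)\mapsto d_B^*(e^\xi\cdot A-B)$ is smooth. Its $\xi$-derivative at $(0,B)$ is $-d_B^*d_B$, and the implicit function theorem applies.
\end{proof}

\section{\large \bf Perturbations and Transversality}\label{s3}

\subsection{\em Holonomy Perturbations} \hfill

\vspace{3mm}

Write $S^1=\R/\Z$. Let $\brho=(\rho_1,\dots,\rho_l)$ be immersions $S^1\times D^6\to X$ that agree on $[-\epsilon,\epsilon]\times D^6$ for some small $\epsilon>0$. Let $\eta:U(r)^l\to\R$ be smooth and invariant under simultaneous conjugation, and let $\nu\geq0$ be a $6$-form of integral one supported in the interior of $D^6$. These data define the cylinder function
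\[
\tau(A):=\int_{D^6}\eta\big(\Hol_{\rho_1(\cdot,x)}(A),\dots,\Hol_{\rho_l(\cdot,x)}(A)\big)\,\nu.
\]
Put $\|a\|_{(j)}:=\|a\|_{C^0}+\|a\|_{L^2_j}$, which is equivalent to the $L^2_j$-norm if $j\geq4$. The Gagliardo--Nirenberg inequality gives
\begin{equation}\label{e:GN}
\|\nabla^qa\|_{L^{2j/q}}\leq C\|a\|_{(j)},\qquad 1\leq q\leq j.
\end{equation}
In particular $C^0\cap L^2_j$ is an algebra for every $j$.

\begin{lem}\label{l:pert}
There is a gauge equivariant map $\sigma_\tau$, defined on continuous connections, with $d\tau|_A(a)=\int_X\langle a\wedge\sigma_\tau(A)\rangle$. For suitable constants $K$ and $K_{n,j}$, $n,j\geq0$, it satisfies $\|\sigma_\tau(A)\|_{C^0}\leq K$ and
\[
\big\|D^n\sigma_\tau|_{A_0+a}(a_1,\dots,a_n)\big\|_{(j)}\leq K_{n,j}\big(1+\|a\|_{(j)}\big)^j\prod_{m=1}^n\|a_m\|_{(j)}.
\]
\end{lem}

\begin{proof}
By density it suffices to treat smooth data. Trivialize $\rho_i^*E$ over $[-1,2]\times D^6$, and let $\beta_i$ be the $ds$-component of the connection form. The transport $h_i(s,x)$ from $(0,x)$ solves $\partial_sh_i=-\beta_ih_i$, so a variation $\dot\beta_i$ produces the variation
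\begin{equation}\label{e:duh}
\dot h_i(s,x)=-h_i(s,x)\int_0^s(h_i^{-1}\dot\beta_ih_i)(t,x)\,dt.
\end{equation}
Hence $d\tau|_A(a)=\sum_i\int_{[0,1]\times D^6}\langle\rho_i^*a,H_i\rangle\wedge\nu$. Here $H_i$ is a section of $\rho_i^*\g_P$ that is parallel in $s$, and $H_i(0,x)$ is a smooth equivariant function of the $l$ holonomies. Conjugation invariance of $\eta$ gives $\sum_iH_i(s+1,x)=\sum_iH_i(s,x)$ for $s=0$, and hence for $|s|\leq\epsilon$. We may therefore replace the indicator function of $[0,1]$ by a smooth function $\chi(s)$, supported in $(-\epsilon,1+\epsilon)$, whose integer translates sum to one. Thus
\[
\sigma_\tau(A)=\sum_i(\rho_i)_*(\chi H_i\,\nu).
\]
In charts the $\rho_i$ are local diffeomorphisms, so pull-back and this push-forward are bounded in all our norms. It remains to estimate $H_i$.

Now $H_i$ is a fixed smooth function of $x$ and of the unitary matrices $h_i(s,x)$, $h_1(1,x),\dots,h_l(1,x)$. This gives $K$. Differentiate repeatedly, using the transport equation in the direction $s$, and \eqref{e:duh} in the directions $x$ and $a_m$. A derivative of order at most $j$ of $D^nH_i(a_1,\dots,a_n)$ is then bounded by a constant times a finite sum of products of factors
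\[
|\nabla^qb|(s,x)\qquad\text{or}\qquad\int_{-1}^2|\nabla^qb|(t,x)\,dt.
\]
In each product, a pull-back of each $a_m$ occurs once as $b$, the $\beta$'s occur at most $j$ times, and the orders $q$ add up to at most $j$. H\"older's inequality and \eqref{e:GN} finish the proof.
\end{proof}

\begin{dfn}\label{d:P}
Fix cylinder functions $\tau_\alpha$, $\alpha\in\mathbb{N}$, such that for each $l$ the pairs $(\brho_\alpha,\eta_\alpha)$ with $l$ immersions are dense in the $C^1\times C^\infty$ topology. Fix any weights $C_\alpha\geq1$ that dominate the constants $K$ and $K_{n,j}$, $n,j\leq\alpha$, of $\tau_\alpha$. Then $\Pert$ is the separable Banach space of real sequences $\bpi=(\pi_\alpha)$ with $\|\bpi\|:=\sum C_\alpha|\pi_\alpha|<\infty$, and $\sigma_{\bpi}:=\sum\pi_\alpha\sigma_{\tau_\alpha}$.
\end{dfn}

By Lemma \ref{l:pert} and Taylor's formula, $(\bpi,A)\mapsto\sigma_{\bpi}(A)$ is a smooth map $\Pert\times\A_k\to L^2_k$, and for some constants $\mathfrak{c}_j$,
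\begin{equation}\label{e:sigma}
\|\sigma_{\bpi}(A)\|_{C^0}\leq\|\bpi\|,\qquad\|\sigma_{\bpi}(A_0+a)\|_{(j)}\leq\mathfrak{c}_j\|\bpi\|\big(1+\|a\|_{(j)}\big)^j.
\end{equation}

\begin{rem}
This is the construction of \cite[Definition 4.3]{M23}. We have made explicit that density refers to pairs, and that the weights control the derivatives in $A$. We have also added the $C^0$-norm to the estimates of \cite[Lemma 4.2]{M23}. This changes nothing for $j\geq4$, but is needed for $j=2$: for a bump function $f$ on $D^6$, the functions $\mu f(\mu x)$ are bounded in $L^2_2$ as $\mu\to\infty$, whereas the abelian holonomies $e^{i\mu f(\mu x)}$ are not.
\end{rem}

\subsection{\em Transversality} \hfill

\vspace{3mm}

\begin{lem}\label{l:trace}
Let $A\in\A_k$ be irreducible, and let $a\in L^2_k$ satisfy $d_A^*a=0$. If $d\tau_\alpha|_A(a)=0$ for all $\alpha$, then $a=0$.
\end{lem}

\begin{proof}
Let $h_\gamma$ be the holonomy of $A$ around a loop $\gamma$, and $\dot h_\gamma$ its derivative in the direction $a$. Suppose first that $\gamma$ is immersed and avoids the singular set. Choose $\tau_\alpha$ with $l=1$, with $\rho_\alpha$ approximating thinner and thinner tubes around $\gamma$, and with $\eta_\alpha$ tending to $\Rea\tr$ or to $\Ima\tr$. In the limit, \eqref{e:duh} gives
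\begin{equation}\label{e:trace}
\tr\dot h_\gamma=0.
\end{equation}
Since $X$ is oriented, its singular set has codimension at least two. So \eqref{e:trace} extends by approximation to all piecewise smooth loops.

Fix a non-singular basepoint and a formal variable $\varepsilon$ with $\varepsilon^2=0$. The holonomies $h_\gamma+\varepsilon\dot h_\gamma$ of $A+\varepsilon a$ around based loops span a $\C$-algebra $\mathcal{R}\subset M_r(\C)\oplus\varepsilon M_r(\C)$. The $h_\gamma$ act irreducibly on $\C^r$, since a parallel splitting of $E$ would put a circle in the stabilizer of $A$. By Burnside's theorem they span $M_r(\C)$, so $\mathcal{R}$ projects onto the first summand. If $\varepsilon m\in\mathcal{R}$, then $\varepsilon mh_\gamma\in\mathcal{R}$ for every $\gamma$. Then $\tr(mh_\gamma)=0$ by \eqref{e:trace}, and so $m=0$.

Thus $\mathcal{R}$ is the graph of a linear map $M_r(\C)\to M_r(\C)$. This map is a derivation because $\mathcal{R}$ is an algebra, and so it is inner: $\dot h_\gamma=[h_\gamma,\xi_0]$ for some $\xi_0$. In other words, $1+\varepsilon\xi_0$ conjugates the holonomy of $A+\varepsilon a$ to that of $A$. Parallel transport extends it to a $C^1$ isomorphism $1+\varepsilon\xi$ between these two connections, which means that $a=d_A\xi$. Hence $\|a\|^2_{L^2}=\langle d_A^*a,\xi\rangle_{L^2}=0$.
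\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main} (2)]
As usual \cite[Section 4.2]{DK90}, the irreducible gauge classes form a second countable Hilbert manifold $\B^*$ with tangent spaces $\mathcal{K}_k$, where $\mathcal{K}_j:=\ker d_A^*\subset L^2_j$. By the Bianchi identity, $d\psi=0$ and the gauge invariance of the $\tau_\alpha$,
\[
\mathcal{F}(\bpi,A):=\star\big(F_A\wedge\psi+\sigma_{\bpi}(A)\big)
\]
is a smooth section of $\mathcal{K}_{k-1}$ over $\Pert\times\B^*$.

At a zero, the derivative of $\mathcal{F}$ in $A$ is symmetric and annihilates $\im d_A$. Let $\Hess:\mathcal{K}_k\to\mathcal{K}_{k-1}$ be its restriction. The operator $L_A+\star D\sigma_{\bpi}:L^2_k\to L^2_{k-1}$ is a compact perturbation of $L_{A_0}$, so it is Fredholm of index zero. It is the direct sum of $\Hess$ and the isomorphism $(\xi,d_A\zeta)\mapsto(d_A^*d_A\zeta,d_A\xi)$. Hence $\Hess$ has index zero, and its image is the $L^2$-orthogonal complement of its kernel. By Lemma \ref{l:trace}, no non-zero element of this kernel is orthogonal to all the $\star\sigma_{\tau_\alpha}(A)$. So $\mathcal{F}$ is transverse to zero, and $\mathcal{F}^{-1}(0)\to\Pert$ is a smooth Fredholm map of index zero. Its regular values are the required perturbations, and they are residual by the Sard--Smale theorem.
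\end{proof}

\section{\large \bf Compactness of Moduli Spaces}\label{s4}

In this section we prove the following uniform bound, from which Theorem \ref{t:main} (1) follows at once.

\begin{thm}\label{t:bound}
Assume \eqref{e:chern}. There are $\epsilon_0,M>0$ such that every $\bpi$-instanton with $\|\bpi\|<\epsilon_0$ is gauge equivalent to a connection $A_0+a$ with $\|a\|_{L^2_{k+1}}\leq M$.
\end{thm}

\subsection{\em The Curvature Estimate} \hfill

\vspace{3mm}

Let $A$ be any smooth connection, and write $F=F_A$ and $\delta=\|F\wedge\psi\|_{C^0}$.

As $X$ is compact, there are finitely many charts and $s_0\in(0,1]$ such that every $x\in X$ has a lift to one of them, around which normal coordinates $y\in B_{2s_0}$ are defined. These balls lie in the charts, so the singularities play no role, and they map to $X$ with bounded multiplicity. We choose the coordinates so that $\phi$ and $\psi$ equal the standard constant forms $\phi_0$ and $\psi_0$ at $y=0$. On the balls we use the Euclidean metric, which is uniformly equivalent to the given one. Since $|\psi-\psi_0|\leq C|y|$,
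\begin{equation}\label{e:err}
|F\wedge\psi_0|\leq C\big(\delta+|y||F|\big).
\end{equation}

\begin{lem}\label{l:mono}
For every $x\in X$ and $s\leq s_0$, we have $s^{-3}\int_{B_s}|F|^2\leq C\delta^2$.
\end{lem}

\begin{proof}
Put $e(s)=\int_{B_s}|F|^2$. The form $\langle F\wedge F\rangle$ is closed and $d\iota_R\phi_0=3\phi_0$. So \eqref{e:quad} and Stokes' theorem give
\[
e(s)=\int_{B_s}|F\wedge\psi_0|^2-\frac13\int_{\partial B_s}\langle F\wedge F\rangle\wedge\iota_R\phi_0.
\]
Let $T$ be the part of $F$ tangent to the sphere, so that $\iota_RT=0$. By \eqref{e:quad} again, the boundary integrand is
\[
\iota_R\big(\langle T\wedge T\rangle\wedge\phi_0\big)=\big(|T\wedge\psi_0|^2-|T|^2\big)\iota_R\vol\geq-s|F|^2\vol_{\partial B_s}.
\]
With \eqref{e:err} we obtain $e\leq\frac s3e'+C(s^7\delta^2+s^2e)$. Hence $\Theta(s)=s^{-3}e(s)+\delta^2$ satisfies $\Theta'\geq-C\Theta$, and $\Theta(s)\leq C\Theta(s_0)$. Finally, $\Theta(s_0)\leq C\delta^2$ by \eqref{e:energy}.
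\end{proof}

\begin{prop}\label{p:curv}
There is $\delta_0>0$, independent of $A$, such that $\delta<\delta_0$ implies $\|F_A\|_{L^{16}(X)}\leq C\delta$.
\end{prop}

\begin{proof}
For a smooth $2$-form $\alpha$ on $B_1$, the interior estimate for the elliptic operator $d+d^*$ reads
\[
\|\alpha\|_{L^{16}(B_{1/2})}\leq C\big(\|d\alpha\|_{L^{16}_{-1}}+\|d\star\alpha\|_{L^{16}_{-1}}+\|\alpha\|_{L^2}\big),
\]
with the norms on the right taken over $B_1$. Differentiating \eqref{e:star} gives $d\star\alpha=\phi_0\wedge d\alpha+\psi_0\wedge d\star(\alpha\wedge\psi_0)$. Since $L^8\subset L^{16}_{-1}$, it follows that
\begin{equation}\label{e:lin}
\|\alpha\|_{L^{16}(B_{1/2})}\leq C\big(\|d\alpha\|_{L^8}+\|\alpha\wedge\psi_0\|_{L^{16}}+\|\alpha\|_{L^2}\big).
\end{equation}

For $s\leq s_0$, let $F_{x,s}$ be the pull-back of $F$ to $B_1$ under $y\mapsto\exp_x(sy)$, and put
\[
N(s):=\sup_{x\in X}\|F_{x,s}\|_{L^{16}(B_1)}.
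\]
As $A$ is smooth, $N$ is continuous and $N(s)\to0$ as $s\to0$. A ball of radius $s$ in a chart is covered by a bounded number of balls of radius $s/2$, so $N(s)\leq CN(s/2)$.

Apply \eqref{e:lin} to $\alpha=F_{x,s}$, written in the radial gauge. The Bianchi identity $d\alpha=-[a\wedge\alpha]$ and \eqref{e:radial} bound the first term on the right by $CN(s)^2$. The second is at most $C(\delta+sN(s))$ by \eqref{e:err}. The third is at most $C\delta$ by Lemma \ref{l:mono}. Therefore
\[
N(s)\leq CN(s/2)\leq C\big(N(s)^2+sN(s)+\delta\big).
\]
For $s$ at most some fixed $s_1>0$, the middle term can be absorbed, leaving
\begin{equation}\label{e:key}
N(s)\leq C_1\big(N(s)^2+\delta\big).
\end{equation}
If $\delta<\delta_0:=1/(4C_1^2)$, then \eqref{e:key} excludes the value $N(s)=1/(2C_1)$. By continuity $N<1/(2C_1)$ on $(0,s_1]$, and now \eqref{e:key} gives $N(s_1)\leq2C_1\delta$. Finitely many balls of radius $s_1$ cover $X$.
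\end{proof}

\subsection{\em Convergence of Connections} \hfill

\vspace{3mm}

\begin{lem}\label{l:avg}
Let $A_i$ be smooth connections with $\|F_{A_i}\|_{L^{16}}\to0$. Along a subsequence, there are smooth $w_i\in\G$ such that $w_i\cdot A_i$ converges in $L^{16}$ to a smooth connection.
\end{lem}

\begin{proof}
Cover $X$ by finitely many sets $U_\alpha$, each the quotient of a ball by the isotropy group of its center, and take a subordinate partition of unity $\chi_\alpha$. On the ball, let $u_{i\alpha}(y)$ be the transport along the ray from $y$ to the center by $A_i$, followed by the transport back by $A_0$. It is equivariant and has determinant one, so it is a gauge transformation over $U_\alpha$. In the radial frame of $A_0$, the connection $u_{i\alpha}\cdot A_i$ is in radial gauge, and its trace part does not depend on $i$. By \eqref{e:radial}, it converges in $L^{16}(U_\alpha)$ to a smooth connection.

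The unitary maps $g_{i\alpha\beta}=u_{i\alpha}u_{i\beta}^{-1}$ take $u_{i\beta}\cdot A_i$ to $u_{i\alpha}\cdot A_i$, so by \eqref{e:gauge} they are bounded in $L^{16}_1$. Pass to a subsequence along which they converge locally uniformly on the overlaps. By \eqref{e:gauge} again, they converge locally in $L^{16}_1$, and their limits are smooth.

Let $\Pi$ be the nearest point projection onto $SU(r)$ from a small tubular neighborhood in $M_r(\C)$. It commutes with left and right multiplication by $SU(r)$. We have
\[
|u_{j\alpha}^{-1}u_{i\alpha}-u_{j\beta}^{-1}u_{i\beta}|=|g_{i\alpha\beta}-g_{j\alpha\beta}|,
\]
which is uniformly small where $\chi_\alpha\chi_\beta\neq0$ once $i$ and $j$ are large. So for one large $j$ and all $i\geq j$ we can define
\[
w_i:=\Pi\Big(\sum_\alpha\chi_\alpha u_{j\alpha}^{-1}u_{i\alpha}\Big)\in\G.
\]
On $U_\beta$, the maps $w_iu_{i\beta}^{-1}=\Pi(\sum_\alpha\chi_\alpha u_{j\alpha}^{-1}g_{i\alpha\beta})$ converge locally in $L^{16}_1$ to a smooth limit. Hence $w_i\cdot A_i=(w_iu_{i\beta}^{-1})\cdot(u_{i\beta}\cdot A_i)$ converges as claimed.
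\end{proof}

\begin{lem}\label{l:boot}
Let $B$ be a smooth connection and $A\in\A_k$ a $\bpi$-instanton. Suppose that $u\in L^{16}_1$ is a gauge transformation and that $b=u\cdot A-B$ satisfies $d_B^*b=0$. Then $b$ is smooth and $u\in\G_{k+1}$. Moreover $\|b\|_{L^2_j}$ is bounded in terms of $B$, $j$ and upper bounds for $\|b\|_{L^{16}}$ and $\|\bpi\|$.
\end{lem}

\begin{proof}
In the sense of distributions,
\begin{equation}\label{e:boot}
L_B(0,b)=-\Big(0,\ \star\big((F_B+b\wedge b)\wedge\psi+u\sigma_{\bpi}(A)u^{-1}\big)\Big).
\end{equation}
By \eqref{e:sigma} the right side is bounded in $L^8$. So $b$ is bounded in $L^8_1\subset C^0\cap L^2_1$. Then $u\in C^1$ by \eqref{e:gauge}, and $u\sigma_{\bpi}(A)u^{-1}=\sigma_{\bpi}(B+b)$. By \eqref{e:GN} and \eqref{e:sigma}, a bound on $\|b\|_{(j)}$ bounds the right side of \eqref{e:boot} in $L^2_j$, and hence bounds $\|b\|_{(j+1)}$. Induction gives all the bounds. Finally, induction in \eqref{e:gauge} gives $u\in L^2_{k+1}$.
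\end{proof}

\begin{cor}\label{c:smooth}
Every $\bpi$-instanton $A\in\A_k$ is gauge equivalent to a smooth one.
\end{cor}

\begin{proof}
Take a smooth $B$ close to $A$. Lemma \ref{l:slice}, centered at $A$, gives $u$ with $d_A^*(u^{-1}\cdot B-A)=0$. For $b=u\cdot A-B$ this says $d_{B+b}^*b=0$. But $d_{B+b}^*b=d_B^*b-\sum_m[b_m,b_m]=d_B^*b$, so Lemma \ref{l:boot} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:bound}]
Otherwise there are $\bpi_i$-instantons $A_i$, with $\|\bpi_i\|\to0$, such that no connection gauge equivalent to $A_i$ lies within $L^2_{k+1}$-distance $i$ of $A_0$. By Corollary \ref{c:smooth} we may take them smooth. Since $\|F_{A_i}\wedge\psi\|_{C^0}\leq\|\bpi_i\|$, Proposition \ref{p:curv} gives $\|F_{A_i}\|_{L^{16}}\to0$. By Lemma \ref{l:avg} we may assume that $A_i$ converges in $L^{16}$ to a smooth $B$. Lemmas \ref{l:slice} and \ref{l:boot} then give representatives that are bounded in $L^2_{k+1}$, a contradiction.
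\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main} (1)]
By Rellich's theorem and the continuity of \eqref{e:inst}, the $\bpi$-instantons $A_0+a$ with $\|a\|_{L^2_{k+1}}\leq M$ form a compact subset of $\A_k$. By Theorem \ref{t:bound}, this subset maps onto $\M_{\phi,\bpi}(X,P^\dagger)$.
\end{proof}

Applying Lemmas \ref{l:slice} and \ref{l:boot} around a smooth representative of a limit point shows that compactness also holds in the $C^\infty$ topology.

\section{\large \bf Deformation Invariants}\label{s5}

\subsection{\em Orientation} \hfill

\vspace{3mm}

The determinant line bundle $\det L$ of the family $L_A$ has two orientations over the affine space $\A_k$. A gauge transformation $u$ acts on them by $(-1)^{\Sf(L_{A_t})}$, where $\Sf$ is the spectral flow along a path $A_t$ from $A$ to $u\cdot A$ (see \cite[Section 6.1]{W13}). We count crossings of a fixed level outside the spectrum of $L_A$.

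\begin{lem}\label{l:or}
This spectral flow is even. Hence each orientation of $\det L$ descends to $\B^*$.
\end{lem}

\begin{proof}
We may take $u$ and the path to be smooth. For connections $B,B'$ on $E$, let $L(B,B')$ be given by the formula for $L_A$, with coefficients in $\Hom((E,B'),(E,B))$. It is complex linear and self-adjoint. Its eigenvalues, with their multiplicities, do not change if either argument is gauge transformed. Nor do they change if the arguments are exchanged, because the antilinear map $f\mapsto f^*$ intertwines $L(B,B')$ and $L(B',B)$.

Consider the square $(A_s,A_t)$, $s,t\in[0,1]$. The operators at its four corners have the same spectrum, and we choose the level outside it. Deforming the diagonal to two sides gives
\[
\Sf L(A_t,A_t)=\Sf L(A_t,A)+\Sf L(u\cdot A,A_t)=2\Sf L(A_t,A).
\]
Finally, $\End E=(\g_P\otimes\C)\oplus\C$, and $L(A_t,A_t)$ is independent of $t$ on the second summand. So the left side equals the real spectral flow of $L_{A_t}$.
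\end{proof}

Scaling the compact term $\star D\sigma_{\bpi}$ to zero identifies the orientations of $\det(L_A+\star D\sigma_{\bpi})$ with those of $\det L_A$. At a transverse irreducible solution the former operator is invertible, so its determinant line has a canonical orientation. Comparison with the chosen one defines the sign of the solution.

\subsection{\em Invariance of the Count} \hfill

\vspace{3mm}

\begin{proof}[Proof of Theorem \ref{t:inv}]
Let $\phi'$ be a torsion-free $G_2$-structure that is $C^0$-close to $\phi$, possibly equal to it. The forms $\psi_t=(1-t)\psi+t\star_{\phi'}\phi'$ are closed. The map $\phi\mapsto\star_\phi\phi$ is pointwise a local diffeomorphism \cite[Section 10.3]{J00}, so $\psi_t=\star_{\phi_t}\phi_t$ for a smooth path of positive $3$-forms from $\phi$ to $\phi'$. These need not be closed. However, since $\psi_t-\psi$ is uniformly small, \eqref{e:energy} gives
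\begin{equation}\label{e:tame}
\|F_A\|_{L^2}\leq2\|F_A\wedge\psi_t\|_{L^2}.
\end{equation}

Section \ref{s4} used $d\phi=0$ only in the last step of Lemma \ref{l:mono}, where \eqref{e:tame} serves equally well. So Proposition \ref{p:curv} holds uniformly in $t$. The same is true of Theorem \ref{t:bound}: in its proof, assume $t_i\to t$ and take the slice for the metric of $\phi_t$. The estimates of Lemma \ref{l:boot} are then uniform, because $\psi_{t_i}\to\psi_t$ in $C^\infty$.

Next suppose that a $\bpi$-instanton $A$ for some $\phi_t$ has a parallel subbundle $E_1$ of rank $0<r_1<r$. The class $c_1(E_1)-\frac{r_1}{r}c_1(E)$ is represented by $\frac{i}{2\pi}\tr(F_A|_{E_1})$. By admissibility, its pairing with $\lambda$ has absolute value at least $1/r$. Thus $1/r\leq C\|F_A\|_{L^2}\leq C\|\bpi\|$. So there is a ball about $0\in\Pert$ on which, for all $t$, the uniform bound holds and there are no reducible solutions.

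In this ball choose $\bpi_0$ and $\bpi_1$ generic for $\phi$ and $\phi'$ respectively, and put
\[
\bpi_t=(1-t)\bpi_0+t\bpi_1+t(1-t)\bpi'.
\]
The proof of Theorem \ref{t:main} (2) needs only the closedness of $\psi_t$. It shows that the equation is transverse in the variables $(\bpi',A)$ for $0<t<1$, and at $t=0,1$ it is transverse in $A$ alone. By the Sard--Smale theorem, for generic small $\bpi'$ the space
\[
\bigcup_{t\in[0,1]}\{t\}\times\M_{\phi_t,\bpi_t}(X,P^\dagger)
\]
is a $1$-manifold whose boundary lies over $t=0,1$. It is compact by the uniform bound and oriented by Lemma \ref{l:or}. So the two signed counts agree.

Taking $\phi'=\phi$ proves independence of the perturbation. The general case shows that $n_\phi$ is locally constant in the $C^0$ topology. A $C^0$-continuous path is handled by subdividing it and carrying the orientation along the segments $\psi_t$. Nearby $4$-forms form a convex set, so the resulting orientation does not depend on the subdivision.
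\end{proof}

\begin{thebibliography}{JTU20}

\bibitem[BH98]{BH98} H. U. Boden and C. M. Herald, \emph{The $SU(3)$ Casson invariant for integral homology $3$-spheres}, J. Differential Geom. 50 (1998).

\bibitem[Car94]{C94} H. Carayol, \emph{Formes modulaires et repr\'esentations galoisiennes \`a valeurs dans un anneau local complet}, Contemp. Math. 165 (1994).

\bibitem[Don87]{D87} S. K. Donaldson, \emph{The orientation of Yang--Mills moduli spaces and $4$-manifold topology}, J. Differential Geom. 26 (1987).

\bibitem[Don22]{D22} S. K. Donaldson, \emph{A journey through the mathematical world of Karen Uhlenbeck}, arXiv:2205.08970.

\bibitem[DK90]{DK90} S. K. Donaldson and P. B. Kronheimer, \emph{The Geometry of Four-Manifolds}, Oxford University Press, 1990.

\bibitem[DS11]{DS11} S. K. Donaldson and E. Segal, \emph{Gauge theory in higher dimensions, II}, Surv. Differ. Geom. 16 (2011).

\bibitem[DT98]{DT98} S. K. Donaldson and R. P. Thomas, \emph{Gauge theory in higher dimensions}, in The Geometric Universe, Oxford University Press, 1998.

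\bibitem[Flo88]{F88} A. Floer, \emph{An instanton-invariant for $3$-manifolds}, Comm. Math. Phys. 118 (1988).

\bibitem[Joy00]{J00} D. Joyce, \emph{Compact Manifolds with Special Holonomy}, Oxford University Press, 2000.

\bibitem[JTU20]{JTU20} D. Joyce, Y. Tanaka and M. Upmeier, \emph{On orientations for gauge-theoretic moduli spaces}, Adv. Math. 362 (2020), arXiv:1811.01096.

\bibitem[JU23]{JU23} D. Joyce and M. Upmeier, \emph{Canonical orientations for moduli spaces of $G_2$-instantons with gauge group $SU(m)$ or $U(m)$}, J. Differential Geom. 124 (2023), arXiv:1811.02405.

\bibitem[KM11]{KM11} P. B. Kronheimer and T. S. Mrowka, \emph{Knot homology groups from instantons}, J. Topol. 4 (2011).

\bibitem[Ma23]{M23} L. Ma, \emph{On counting flat connections over $G_2$-orbifolds}, arXiv:2304.00606.

\bibitem[Nak88]{N88} H. Nakajima, \emph{Compactness of the moduli space of Yang--Mills connections in higher dimensions}, J. Math. Soc. Japan 40 (1988).

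\bibitem[OW21]{OW21} G. Oliveira and A. Waldron, \emph{Yang--Mills flow on special-holonomy manifolds}, Adv. Math. 376 (2021), arXiv:1812.10866.

\bibitem[Pri83]{P83} P. Price, \emph{A monotonicity formula for Yang--Mills fields}, Manuscripta Math. 43 (1983).

\bibitem[SW17]{SW17} D. Salamon and T. Walpuski, \emph{Notes on the octonions}, Proceedings of the G\"okova Geometry-Topology Conference 2016, 2017.

\bibitem[Tia00]{T00} G. Tian, \emph{Gauge theory and calibrated geometry, I}, Ann. of Math. 151 (2000).

\bibitem[Uhl82a]{U82a} K. Uhlenbeck, \emph{Removable singularities in Yang--Mills fields}, Comm. Math. Phys. 83 (1982).

\bibitem[Uhl82b]{U82b} K. Uhlenbeck, \emph{Connections with $L^p$ bounds on curvature}, Comm. Math. Phys. 83 (1982).

\bibitem[Wal13]{W13} T. Walpuski, \emph{Gauge Theory on $G_2$-Manifolds}, Ph.D. thesis, Imperial College London, 2013.

\bibitem[Weh04]{W04} K. Wehrheim, \emph{Uhlenbeck Compactness}, European Mathematical Society, 2004.

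\end{thebibliography}

\end{document}
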